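\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand*{\Re}{\operatorname{Re}}
\renewcommand*{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{\mathrm{i}\mkern1mu}
\newcommand{\p}{\partial}
\newcommand{\w}{\mathbf{w}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\uin}{u^{\mathrm{in}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short variational proof of the Fano-type scattering formula\\
for subwavelength resonator arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic screen of high-contrast resonator pairs has two subwavelength
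resonances. Ammari, Davies, Hiltunen, Lee and Yu expressed the scattering matrix
of the screen in terms of these resonances, with an error that is uniform in the
frequency. We give a short, self-contained proof of their theorem, for Lipschitz
resonators and any fixed direction of incidence. Testing the weak form of the
problem against a constant and one harmonic function reduces it to two linear
equations. Rouch\'e's theorem then locates the resonances, and Cramer's rule
gives the scattering matrix. No Green's function or boundary integral operator
has to be expanded. For a symmetric screen the two equations decouple and
produce a bound state in the continuum.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35J05, 35C20, 35P25, 35B34.

\medskip
\noindent\textbf{Keywords:} Fano resonance, metascreen, subwavelength resonance,
scattering matrix, variational method, bound state in the continuum

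\section{Introduction}

A sharp resonance that overlaps a broad one leaves a lopsided peak in a
scattering spectrum, because the two contributions reinforce each other on one
side of the peak and cancel on the other. Such peaks are named after Fano, who
explained them in atomic spectra \cite{fano}.

A plane array of high-contrast resonator pairs shows this effect at wavelengths
much longer than its period. The two resonators of a pair can oscillate in phase
or in opposition. The first motion radiates strongly and gives the broad
resonance. The second radiates weakly when the pairs are nearly parallel to the
screen, and gives the sharp one. Ammari, Davies, Hiltunen, Lee and Yu made this
precise in \cite{source}. Their main theorem \cite[Theorem 7.2]{source} writes
the scattering matrix as a constant plus one term for each resonance, up to an
error $O(\delta^{1/2})$ in the contrast $\delta$. The proof builds on
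\cite{screen,exceptional}. It uses three terms of the singular low-frequency
expansion of the quasiperiodic Green's function, the holomorphy of the inverse
single layer operator, third-order expansions of the free-space layer
potentials, an explicit first-order correction to the capacitance matrix, and
the theory of characteristic values of operator-valued functions.

Fano anomalies have also been analysed for periodic slabs \cite{shipman}, narrow
slits \cite{lin} and dielectric metasurfaces \cite{dielectric}, and the
reflection coefficient of a resonator screen above a sound-soft wall is computed
in \cite{wall}. The methods closest to ours are variational. The weak
formulation in a truncated cell is classical; see Bonnet-Bendhia and Starling
\cite{bonnet}. Feppon and Ammari \cite{feppon} introduced a variational
reduction for subwavelength resonators. Ammari and Gao \cite{gao} treat the
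resonances and bound states of metascreens by eliminating, with the Lax--Milgram
lemma, the part of the field that has mean zero on each resonator. We use the
same elimination. In \cite{gao} the exterior field enters through a
Dirichlet-to-Neumann map on the resonator boundaries, which is expanded by
inverting the single layer operator, and the extension to scattering is
indicated as a further direction.

The theorem proved here is that of \cite{source}, and our contribution is the
shorter proof. We keep the exterior field inside the weak form, which has three
advantages. First, the form is holomorphic at zero frequency, so there is no
singularity to remove. Second, the radiation loss is an explicit term of rank
two, and apart from this term the diagonal of the form is even in the frequency.
The widths of both resonances can therefore be read off directly. Third, the
reflection and transmission coefficients are simply averages of the solution
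over the two ends of the cell. We first reduce the problem to a $2\times2$
system (Proposition~\ref{prop:red}). From this system we obtain the resonances
(Theorem~\ref{thm:res}) and the scattering matrix (Theorem~\ref{thm:main}). It
also gives the bound state found in \cite{source} (Proposition~\ref{prop:bic}),
which is not needed for the main theorem. The only tools are the Poincar\'e,
trace and extension theorems for $H^1$, the Lax--Milgram lemma and the scalar
theorem of Rouch\'e.

\section{Metascreens}

We work in the setting of \cite{source}. Write $x=(x',x_3)\in\R^2\times\R$, and
let
\[
\Lambda=L\Z^2,\qquad \Lambda^*=(2\pi/L)\Z^2,\qquad Y=(-L/2,L/2)^2\times\R .
\]
The resonators $D_1$ and $D_2=-D_1$ are bounded, connected Lipschitz domains
with disjoint closures, and $D=D_1\cup D_2\Subset Y$. The screen $\C$ is the
union of the translates of $D$ by $\Lambda\times\{0\}$. The wave speed is
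$v_b>0$ in $\C$ and $1$ outside, and the contrast is $0<\delta\le1$. We fix a
real unit vector $\w=(\alpha_0,w_3)$ with $w_3>0$, and a height $h$ such that
$\overline D$ lies in
\[
\Omega=\{x\in Y:|x_3|<h\}.
\]

The incident field $\uin$ is a multiple of $e^{\iu\omega\w\cdot x}$. We look for
$u\in H^1_{\mathrm{loc}}(\R^3)$ such that $e^{-\iu\omega\alpha_0\cdot x'}u$ is
$\Lambda$-periodic in $x'$ and
\begin{equation}\label{eq:problem}
\begin{cases}
\Delta u+\omega^2u=0 & \text{in }\R^3\setminus\overline\C,\\
\Delta u+\omega^2v_b^{-2}u=0 & \text{in }\C,\\
u|_+=u|_-,\quad \delta\,\p_\nu u|_+=\p_\nu u|_- & \text{on }\p\C,\\
u-\uin\ \text{is outgoing}.
\end{cases}
\end{equation}
The signs $+$ and $-$ refer to the outer and inner sides of $\p\C$. A field is
\emph{outgoing} if, for $\pm x_3\ge h$, it has a Rayleigh expansion
\begin{equation}\label{eq:rayleigh}
\sum_{q\in\Lambda^*}b_q^\pm\,
e^{\iu(\omega\alpha_0+q)\cdot x'-\gamma_q(\omega)|x_3|},
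\end{equation}
where
\[
\gamma_0(\omega)=-\iu\omega w_3,\qquad
\gamma_q(\omega)=\big(|q|^2+2\omega\,\alpha_0\cdot q-\omega^2w_3^2\big)^{1/2}
\quad(q\ne0).
\]
We allow complex $\omega$ with $|\omega|\le1/L$ and use the principal square
root. For $q\ne0$, the functions $\gamma_q/|q|$ are then holomorphic, are
bounded uniformly in $q$, and have positive real part.

A number $\omega\ne0$ is a \emph{resonant frequency} if \eqref{eq:problem} has a
nonzero solution with $\uin=0$. It is \emph{subwavelength} if $\Re\omega\ge0$
and it lies on a continuous branch that tends to $0$ with $\delta$. For real
$\omega>0$ and $\uin=e^{\iu\omega\w\cdot x}$, the reflection coefficient, the
transmission coefficient and the scattering matrix are
\[
r=b_0^-,\qquad t=1+b_0^+,\qquad S=\begin{pmatrix}r&t\\t&r\end{pmatrix}.
\]
At $\omega=0$ we take $u=\uin=1$, so that $r=0$ and $t=1$.

We use the abbreviations
\[
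\beta=w_3L^2,\qquad \mu=|D_1|/v_b^2 .
\]
The constants implied by $O(\cdot)$, $\lesssim$ and $\gtrsim$ never depend on
$\delta$ or $\omega$.

\section{Weak formulation and capacitance coefficients}

\subsection{The problem in a bounded cell}

Let $H$ be the space of functions in $H^1(\Omega)$ that are periodic in $x'$.
For $v\in H$, let $\hat v_q^\pm$ be the Fourier coefficients of
$v(\cdot,\pm h)$. In particular, $\hat v_0^\pm$ are the averages of $v$ over the
top and bottom faces of $\Omega$. The trace theorem gives
$\sum_q(1+|q|)|\hat v_q^\pm|^2\lesssim\|v\|_H^2$.

We remove the quasiperiodicity with a phase that vanishes on the resonators.
Choose a real $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $D$, and set
\[
\theta=(1-\zeta)\,\alpha_0\cdot x',\qquad u=e^{\iu\omega\theta}v,\quad v\in H .
\]
Define two \emph{bilinear} forms on $H$ by
\begin{align*}
E_\omega(v,\phi)&=\int_{\Omega\setminus D}
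\Big(\nabla(e^{\iu\omega\theta}v)\cdot\nabla(e^{-\iu\omega\theta}\phi)
-\omega^2v\phi\Big)\dx x
+L^2\sum_\pm\sum_{q\ne0}\gamma_q(\omega)\,\hat v_q^\pm\hat\phi_{-q}^\pm,\\
B(v,\phi)&=\frac1\delta\int_D\Big(\nabla v\cdot\nabla\phi
-\frac{\omega^2}{v_b^2}v\phi\Big)\dx x+E_\omega(v,\phi)
-\iu\beta\omega\big(\hat v_0^+\hat\phi_0^++\hat v_0^-\hat\phi_0^-\big).
\end{align*}

Take $\uin=s\,e^{\iu\omega(\w\cdot x+w_3h)}$, with $s=0$ for the resonance
problem and $s=1$ for the scattering problem. The outgoing condition says that
the outward normal derivative of $u$ on the faces $x_3=\pm h$ is
$-\sum_q\gamma_q\hat v_q^\pm e^{\iu(\omega\alpha_0+q)\cdot x'}$, with the
additional term $-2\iu\omega w_3s\,e^{\iu\omega\alpha_0\cdot x'}$ on the bottom
face. Multiply \eqref{eq:problem} by $e^{-\iu\omega\theta}\phi$ in
$\Omega\setminus D$ and by $\phi/\delta$ in $D$, and integrate by parts. The
terms on $\p D$ and on the lateral faces cancel, leaving
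\begin{equation}\label{eq:weak}
B(v,\phi)=-2\iu\beta\omega s\,\hat\phi_0^-\qquad\text{for all }\phi\in H .
\end{equation}
Conversely, a solution of \eqref{eq:weak} extends by \eqref{eq:rayleigh} to a
solution of \eqref{eq:problem}. For $s=1$, averaging over the faces gives
\begin{equation}\label{eq:rt}
t=e^{-2\iu\omega w_3h}\,\hat v_0^+,\qquad
r=e^{-2\iu\omega w_3h}\,(\hat v_0^--1).
\end{equation}

The form $E_\omega$ is bounded, holomorphic in $\omega$ and independent of
$\delta$. Since $\gamma_{-q}(-\omega)=\gamma_q(\omega)$ for $q\neq0$, we have
$E_{-\omega}(v,\phi)=E_\omega(\phi,v)$. Thus $E_0$ is symmetric and
$E_\omega(v,v)$ is even in $\omega$, so that
\begin{equation}\label{eq:E}
E_\omega(v,\phi)=E_0(v,\phi)+O(\omega)\|v\|_H\|\phi\|_H,\qquad
E_\omega(v,v)=E_0(v,v)+O(\omega^2)\|v\|_H^2 .
\end{equation}
Note also that $E_0(1,\phi)=0$ and
$E_0(v,\bar v)\ge\int_{\Omega\setminus D}|\nabla v|^2$.

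\subsection{Periodic capacitance coefficients}

By Poincar\'e's inequality and the Lax--Milgram lemma, there is a unique
$V\in H$ with
\begin{equation}\label{eq:V}
V=1\text{ on }D_1,\qquad V=-1\text{ on }D_2,\qquad
E_0(V,\phi)=0\ \text{ whenever }\phi=0\text{ on }D.
\end{equation}
This is the bounded periodic harmonic potential of the screen when the two
resonators are held at $\pm1$. By uniqueness, $V$ is real and $V(-x)=-V(x)$.
Hence $\hat V_0^\pm=\pm\kappa$ for a real number $\kappa$. We set
\begin{equation}\label{eq:const}
C_{11}^0=\tfrac14E_0(V,V)>0,\qquad c_3=-L^2\kappa .
\end{equation}
By \eqref{eq:V}, $E_0(V,\phi)$ depends only on $\phi|_D$. Applying a bounded
extension operator $H^1(D)\to H$, we obtain
\begin{equation}\label{eq:ext}
|E_0(V,\phi)|\lesssim\|\phi\|_{H^1(D)} .
\end{equation}

The following lemma serves only to show that the constants \eqref{eq:const} are
those of \cite{source}, where they are defined as the two limits below.

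\begin{lemma}
For small $\omega>0$, let $\psi^\omega$ be a density on $\p D$ whose
quasiperiodic single layer potential equals $1$ on $\p D_1$ and $0$ on $\p D_2$.
Then, as $\omega\to0$,
\[
-\int_{\p D_1}\psi^\omega\dx\sigma\to C_{11}^0,\qquad
\int_{\p D}x_3\,\psi^\omega\dx\sigma\to c_3 .
\]
\end{lemma}

\begin{proof}
The potential $e^{\iu\omega\theta}v$ is an outgoing solution of
$(\Delta+\omega^2)u=\psi^\omega\dx\sigma$ in $Y$. Thus
$b_\omega(v,\phi)=-\int_{\p D}\psi^\omega\phi$ for all $\phi\in H$, where
$b_\omega$ is the form $B$ with $\delta=v_b=1$. Put $V_1=(1+V)/2$. Then
$b_\omega(V_1,\phi)=\frac12E_0(V,\phi)+O(\omega)\|\phi\|_H$. The function
$y=v-V_1$ has zero trace on $\p D$, so $E_0(V,\bar y)=0$ and, by Poincar\'e's
inequality,
\[
\|y\|_H^2\lesssim|b_\omega(y,\bar y)|=|b_\omega(V_1,\bar y)|
\lesssim\omega\|y\|_H .
\]
Therefore $\int_{\p D}\psi^\omega\phi\to-\frac12E_0(V,\phi)$ for every
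$\phi\in H$. Take $\phi=V_1$ for the first limit. For the second, take
$\phi=x_3$ and use $E_0(V,x_3)=\int_\Omega\p_3V=2L^2\kappa$.
\end{proof}

\subsection{Reduction to two equations}

Let $\tau=\sqrt\delta+|\omega|$, and define
\begin{equation}\label{eq:d}
d_1=\frac{\mu\omega}{\delta}+\iu\beta,\qquad
d_2=2C_{11}^0-\frac{\mu\omega^2}{\delta}-\iu\beta\kappa^2\omega .
\end{equation}

\begin{prop}\label{prop:red}
There is $\rho>0$, independent of $\delta$, such that for $0<|\omega|\le\rho$
the solutions $v$ of \eqref{eq:weak} correspond one-to-one to the solutions of a
system
\begin{equation}\label{eq:system}
\begin{pmatrix}d_1+O(\omega)&O(1)\\O(\omega)&d_2+O(\tau^2)\end{pmatrix}
\begin{pmatrix}a_1\\a_2\end{pmatrix}
=s\begin{pmatrix}\iu\beta+O(\omega)\\ \iu\beta\kappa\omega+O(\tau^2)\end{pmatrix},
\end{equation}
whose entries do not depend on $s$ and are holomorphic for $|\omega|\le\rho$.
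Moreover,
\begin{equation}\label{eq:avg}
\hat v_0^\pm=a_1\pm\kappa a_2+O(\tau)\big(|a_1|+|a_2|+s\big).
\end{equation}
\end{prop}

\begin{proof}
We have $H=\operatorname{span}\{1,V\}\oplus Z$, where $Z$ consists of the
functions with mean zero on each of $D_1$ and $D_2$. For $\phi\in Z$ put
\[
\|\phi\|_\delta^2=\frac1\delta\int_D|\nabla\phi|^2
+\int_{\Omega\setminus D}|\nabla\phi|^2 .
\]
Poincar\'e's inequality, on $\Omega$ and on each $D_j$, gives
\begin{equation}\label{eq:poincare}
\|\phi\|_H\lesssim\|\phi\|_\delta,\qquad
\|\phi\|_{H^1(D)}\lesssim\sqrt\delta\,\|\phi\|_\delta .
\end{equation}
Together with \eqref{eq:E}, this shows that
$\Re B(\phi,\bar\phi)\ge(1-O(|\omega|))\|\phi\|_\delta^2$. We fix $\rho<1/L$ so
that $\Re B(\phi,\bar\phi)\ge\frac12\|\phi\|_\delta^2$ for $|\omega|\le\rho$.

When $\phi\in Z$ is paired with $1$ or $V$, the integral over $D$ in $B$
vanishes, because $1$ and $V$ are constant on each $D_j$. Hence \eqref{eq:E},
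\eqref{eq:ext} and \eqref{eq:poincare} give
\begin{equation}\label{eq:coupling}
|B(1,\phi)|+|B(\phi,1)|\lesssim|\omega|\,\|\phi\|_\delta,\qquad
|B(V,\phi)|+|B(\phi,V)|\lesssim\tau\|\phi\|_\delta .
\end{equation}
By the Lax--Milgram lemma, there are unique $z_0,z_1,z_2\in Z$ such that, for
all $\phi\in Z$,
\[
B(z_0,\phi)=-2\iu\beta\omega\,\hat\phi_0^-,\qquad
B(1+z_1,\phi)=0,\qquad B(V+z_2,\phi)=0 .
\]
They are holomorphic in $\omega$, since $B$ is, and they satisfy
\begin{equation}\label{eq:z}
\|z_0\|_\delta+\|z_1\|_\delta\lesssim|\omega|,\qquad \|z_2\|_\delta\lesssim\tau .
\end{equation}
A function $v$ satisfies \eqref{eq:weak} for all $\phi\in Z$ if and only if
\[
v=a_1(1+z_1)+a_2(V+z_2)+sz_0
\]
for some numbers $a_1,a_2$. This gives \eqref{eq:avg}.

It remains to impose \eqref{eq:weak} for $\phi=1$ and $\phi=V$:
\begin{align*}
B(1+z_1,1)\,a_1+B(V+z_2,1)\,a_2&=s\big(-2\iu\beta\omega-B(z_0,1)\big),\\
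B(1+z_1,V)\,a_1+B(V+z_2,V)\,a_2&=s\big(2\iu\beta\kappa\omega-B(z_0,V)\big).
\end{align*}
The terms containing a $z_j$ are bounded by \eqref{eq:coupling} and
\eqref{eq:z}. For the others, \eqref{eq:E} and $\int_DV=0$ give
\[
B(1,1)=-2\omega d_1+O(\omega^2),\qquad B(V,V)=2d_2+O(\omega^2),\qquad
B(1,V),\ B(V,1)=O(\omega).
\]
Dividing the first equation by $-2\omega$ and the second by $2$ yields
\eqref{eq:system}. The resulting entries are bounded near $\omega=0$, so they
are holomorphic there too.
\end{proof}

Let $F$ be the determinant of \eqref{eq:system}. Let $F_j$ be the determinant
obtained on replacing the $j$th column by the right-hand side with $s=1$. Fix
$K>0$. If $|\omega|\le K\sqrt\delta$, then $\tau^2=O(\delta)$, $d_2=O(1)$ and
$\delta d_1=O(\delta+|\omega|)$. Multiplying out, we find the same error in all
three determinants:
\begin{equation}\label{eq:dets}
(F,\ F_1,\ F_2)=(d_1d_2,\ \ \iu\beta d_2,\ \ \iu\beta\kappa\omega d_1)
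+O(\delta+|\omega|),\qquad |\omega|\le K\sqrt\delta .
\end{equation}

\section{Location of the resonances}

It is convenient to write
\begin{equation}\label{eq:star}
d_2=\frac\mu\delta\big(\omega_*^2-2\iu\eta\omega-\omega^2\big),\qquad
\omega_*=\sqrt{\frac{2C_{11}^0\delta}{\mu}},\qquad
\eta=\frac{\beta\kappa^2\delta}{2\mu}=\frac{\delta v_b^2w_3c_3^2}{2|D_1|L^2}.
\end{equation}
The next result recovers \cite[Lemma 4.1 and Theorem 4.2]{source}.

\begin{thm}\label{thm:res}
For small $\delta$ there are exactly two subwavelength resonant frequencies, and
they satisfy
\[
\omega_1=-\frac{\iu\beta\delta}{\mu}+O(\delta^2),\qquad
\omega_2=\omega_*-\iu\eta+O(\delta^{3/2}).
\]
\end{thm}

\begin{proof}
The resonant frequencies in $|\omega|<\rho$ are the nonzero roots of $F$. We
compare $F$ with the cubic polynomial $d_1d_2$, whose roots are
\[
-\iu\beta\delta/\mu\qquad\text{and}\qquad
\pm\sqrt{\omega_*^2-\eta^2}-\iu\eta=\pm\omega_*-\iu\eta+O(\delta^{3/2}).
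\]
On $|\omega|=\rho$ we have $|d_1d_2|\gtrsim\delta^{-2}$, while
$F-d_1d_2=O(\delta^{-1})$ by \eqref{eq:system}. By Rouch\'e's theorem, $F$ has
exactly three roots in the disc.

Now let $R>0$, and use \eqref{eq:dets} with $K>\omega_*/\sqrt\delta$. On the
circle of radius $R\delta^2$ about the first root of $d_1d_2$,
\[
|d_1|\gtrsim R\delta,\qquad|d_2|\gtrsim1,\qquad F-d_1d_2=O(\delta).
\]
On the circles of radius $R\delta^{3/2}$ about the other two roots,
\[
|d_1|\gtrsim\delta^{-1/2},\qquad|d_2|\gtrsim R\delta,\qquad
F-d_1d_2=O(\delta^{1/2}).
\]
The constants do not depend on $R$, provided that $\delta$ is small in terms of
$R$. For a large fixed $R$, Rouch\'e's theorem puts one root of $F$ inside each
of these three disjoint circles. The roots are nonzero and simple, and so they
are continuous in $\delta$.

Finally, $\overline{\gamma_q(\omega)}=\gamma_{-q}(-\bar\omega)$, so complex
conjugation takes a resonant mode at $\omega$ to one at $-\bar\omega$. The first
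root $\omega_1$ is therefore purely imaginary. The other two are $\omega_2$ and
$-\bar\omega_2$, and the last of these has negative real part.
\end{proof}

\section{Bound states in the continuum}

An additional mirror symmetry makes \eqref{eq:system} diagonal. This gives
\cite[Propositions 6.1--6.3]{source}. Separating even and odd fields is the
usual way to construct such states; see \cite{bonnet,gao}.

\begin{prop}\label{prop:bic}
Suppose that $\alpha_0=0$ and that each $D_j$ is invariant under
$x_3\mapsto-x_3$. For small $\delta$, the frequency $\omega_2$ is real, its mode
decays exponentially as $|x_3|\to\infty$, and $S(\omega_2)=-I+O(\delta^{1/2})$.
\end{prop}

\begin{proof}
The map $x'\mapsto-x'$ exchanges $D_1$ and $D_2$, and it preserves $B$, $E_0$,
$Z$ and the face averages. By uniqueness, $V$ and $z_2$ are odd in $x'$, while
$z_0$ and $z_1$ are even. Odd functions have zero face averages and are
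$B$-orthogonal to even ones. Hence \eqref{eq:system} is diagonal, and its second
right-hand side is zero.

At $\omega_2$ the first diagonal entry has size $\delta^{-1/2}$, so the second
one vanishes. The mode is therefore $V+z_2$. It is odd, so its Rayleigh
expansion has no term with $q=0$, and it decays exponentially. Green's identity
on $Y$ now shows that $\omega_2^2$ is a quotient of two positive integrals, so
$\omega_2$ is real. For $s=1$ we get $a_1=O(\delta^{1/2})$, while $a_2$ is
arbitrary but does not affect $\hat v_0^\pm$. Thus
$\hat v_0^\pm=O(\delta^{1/2})$, and \eqref{eq:rt} gives the formula for
$S(\omega_2)$.
\end{proof}

\section{The scattering matrix and the Fano-type anomaly}

We can now prove the main theorem of \cite{source}.

\begin{thm}\label{thm:main}
Suppose that $c_3\ne0$, and let $K>0$. For small $\delta$, the scattering
problem \eqref{eq:problem} has a unique solution for each
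$0<\omega\le K\sqrt\delta$. As $\delta\to0$,
\begin{equation}\label{eq:main}
S=\frac{\omega_1}{\omega_1-\omega}\begin{pmatrix}1&1\\1&1\end{pmatrix}
+\frac{2\iu\omega\Im\omega_2}{\omega_2^2-\omega^2}
\begin{pmatrix}1&-1\\-1&1\end{pmatrix}
-\begin{pmatrix}1&0\\0&1\end{pmatrix}+O(\delta^{1/2}),
\end{equation}
uniformly for $0\le\omega\le K\sqrt\delta$.
\end{thm}

\begin{proof}
At $\omega=0$ the formula is exact, so let $\omega>0$. From \eqref{eq:d} and
\eqref{eq:star},
\begin{equation}\label{eq:lower}
|d_1|\gtrsim\frac{\delta+\omega}{\delta},\qquad
|\Re d_2|\gtrsim\frac{|\omega-\omega_*|}{\sqrt\delta},\qquad
|\Im d_2|=\beta\kappa^2\omega .
\end{equation}
Since $\kappa\ne0$, it follows that
$|d_2|\gtrsim|\omega-\omega_*|+\omega\ge\omega_*\gtrsim\sqrt\delta$. The error
in \eqref{eq:dets} is therefore $O(\delta^{1/2})|d_1d_2|$. In particular
$F\ne0$, and the solution exists and is unique. The numbers
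\[
A_1=\frac{\iu\beta}{d_1},\qquad A_2=\frac{\iu\beta\kappa^2\omega}{d_2}
\]
have modulus at most $1$, so Cramer's rule $a_j=F_j/F$ gives
\[
a_1=A_1+O(\delta^{1/2}),\qquad \kappa a_2=A_2+O(\delta^{1/2}).
\]
Thus $a_1$ and $a_2$ are bounded, and \eqref{eq:avg} and \eqref{eq:rt} yield
\begin{equation}\label{eq:explicit}
t=A_1+A_2+O(\delta^{1/2}),\qquad r=A_1-A_2-1+O(\delta^{1/2}).
\end{equation}

It remains to express $A_1$ and $A_2$ through the exact resonances. By
Theorem~\ref{thm:res},
\[
-\frac\mu\delta\,\omega_1=\iu\beta\,(1+O(\delta)),\qquad
\frac\mu\delta(\omega-\omega_1)=d_1+O(\delta)=d_1(1+O(\delta)).
\]
The same theorem gives $\Im\omega_2=-\eta\,(1+O(\delta^{1/2}))$ and
$\omega_2^2=\omega_*^2-2\iu\eta\omega_*+O(\delta^2)$. Hence
\begin{align*}
\frac\mu\delta\,2\iu\omega\Im\omega_2
&=-\iu\beta\kappa^2\omega\,(1+O(\delta^{1/2})),\\
\frac\mu\delta(\omega_2^2-\omega^2)
&=d_2+\iu\beta\kappa^2(\omega-\omega_*)+O(\delta)=d_2\,(1+O(\delta^{1/2})),
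\end{align*}
where the last step uses \eqref{eq:lower} and $|d_2|\gtrsim\sqrt\delta$. Taking
quotients, and recalling that $|A_j|\le1$, we obtain
\[
\frac{\omega_1}{\omega_1-\omega}=A_1+O(\delta),\qquad
\frac{2\iu\omega\Im\omega_2}{\omega_2^2-\omega^2}=-A_2+O(\delta^{1/2}).
\]
Substituting these into \eqref{eq:explicit} proves \eqref{eq:main}.
\end{proof}

\begin{remark}
The unscaled equations for $a_1$ and $a_2$ are singular at $\omega=0$, where
constants solve the homogeneous problem. The estimate is nevertheless uniform
down to $\omega=0$, because every term of the equation tested against $1$
contains a factor $\omega$, which was cancelled in Proposition~\ref{prop:red}.
\end{remark}

\section{Concluding remarks}

The scattering matrix of the screen is determined, up to $O(\delta^{1/2})$, by
the values of one bilinear form on two functions. The constant function gives
the broad resonance and the potential $V$ gives the sharp one. The energy of $V$
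fixes the position of the sharp resonance, and the limits $\pm\kappa$ of $V$ on
the two sides of the screen fix its width. The direction of incidence enters the
leading terms only through $\beta=w_3L^2$.

The argument never uses the form of a fundamental solution. It therefore applies
without change in any dimension $n\ge2$, with the cell area $L^2$ replaced by
$L^{n-1}$ and $x_3$ by $x_n$. This includes the planar chains for which the
computations in \cite{source} were carried out.

\end{document}
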